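\documentclass[nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ef}{\mathsf E}

\begin{document}

\title{Abrupt collapse of the spectral edge at droplet formation in a one-dimensional system of attractive spinless fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinless fermions on a ring condense into a droplet when their finite-range attraction is strong enough. Numerical data for small systems suggest that the arcs in the lower edge of the many-body spectrum vanish at this point, together with the sound velocity. We treat the problem analytically, with all errors controlled. When the range $b$ covers many particles and the ring length satisfies $b\ll L\ll\rho b^2$, where $\rho$ is the density, we find the edge exactly. It is the lower of a phonon line and the free hole dispersion. The arcs keep their full height $E_F$ up to the transition and then collapse abruptly. The sound velocity at the transition is $v_F/\sqrt3$, and the finite-size shift of the critical coupling scales as $L^{-1/2}$. In the thermodynamic limit at a fixed potential, we prove that the droplet phase has a single void and that its edge is the center-of-mass parabola up to exponentially small terms. This holds at low density for every finite-range attraction that binds two fermions. For large $b$ it holds asymptotically down to the critical coupling.
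\end{abstract}

\maketitle

\section{Introduction}

Self-bound quantum droplets are now produced in ultracold gases \cite{schmitt,cabrera}, which has renewed the interest in phase separation at zero temperature. One dimension is a natural testing ground. A homogeneous one-dimensional fluid is expected to be a Luttinger liquid \cite{haldane}, whose lowest energy $E_P$ at total momentum $P$ forms arcs of period $2k_F$. A droplet should instead move as one heavy particle.

Vyborova, Lychkovskiy and Rubtsov \cite{vlr} used this difference to locate droplet formation for spinless fermions with an attraction of range $b$. They diagonalized systems of up to $N=13$ particles and saw the arcs disappear at a critical coupling. They concluded that the sound velocity vanishes there, and extrapolated the critical coupling linearly in $1/N$. They also conjectured that droplets form for a broad class of potentials and for any $b$.

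Related problems have been studied by approximate and numerical methods. Self-binding in free space was treated variationally \cite{kqt,law} and by low-energy theories \cite{morera}. Droplets and solitons on a ring were analyzed with nonlinear mean-field equations \cite{lebek,kopy,ogren}. A continuous phase-separation transition was recently found in a lattice model with four-body forces \cite{thomson}.

The closest rigorous results concern the leading order of the energy. For a long-range attraction it is given by mean-field theory with the Maxwell construction \cite{lp,lieb66}, and trapped fermions obey a Thomas--Fermi theory \cite{fls,gamet}. These results do not resolve the edge, which is a difference of order $E_F$ between energies of order $NE_F$. Bosonization \cite{tomonaga,ml} has the required resolution. However, it linearizes the dispersion and so misses both deep holes and the competition with a droplet.

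In this paper we determine the edge on both sides of the transition for a long-range attraction, and find that it changes discontinuously. We also prove the conjecture of Ref.~\cite{vlr} in the thermodynamic limit, together with the parabolic shape of the edge. To our knowledge, neither result was available before. The Appendix contains the kinetic energy inequality on which the mean-field estimates rest.

\section{Model and results}

\subsection{Model}

We consider an odd number $N$ of spinless fermions on a ring of length $L>2b$,
\begin{equation}
H=T+\sum_{i<j}V(x_i-x_j),\qquad T=-\sum_j\partial_j^2 .
\end{equation}
We set $\hbar=2m=\rho=1$, so that $L=N$, $k_F=\pi$, $v_F=2\pi$ and $E_F=\pi^2$. Unless stated otherwise,
\begin{equation}\label{V}
V(x)=-g\,w_b(x),\qquad w_b(x)=b^{-1}w(x/b),\qquad g>0 .
\end{equation}
Here $w$ is smooth, even and supported in $[-1,1]$, with $0\le w\le w(0)$ and $\int w=1$. The potential of Ref.~\cite{vlr} has this form.

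In the sector $x_1<\dots<x_N<x_{N+1}\equiv x_1+L$, a state of momentum $P$ is $e^{iP\bar x}$ times a function of the gaps $r_j=x_{j+1}-x_j$, where $\bar x=\sum_jx_j/N$. This function vanishes when a gap closes. The energy is $P^2/N$ plus its internal energy. The internal Hamiltonian has a unique positive ground state. It is invariant under cyclic relabeling and, for odd $N$, gives the fermionic ground state $\Psi_0$ \cite{girardeau}. Hence
\begin{equation}\label{boost}
E_P-P^2/N\ge E_0 .
\end{equation}
The left side is even and $2k_F$-periodic in $P$, so it suffices to consider $0\le P\le k_F$.

We use two standard identities, both obtained by integration by parts:
\begin{align}
\sum_l\av{F_l\Psi|H|F_l\Psi}&=\av{H}+\sum_l\av{|\nabla F_l|^2}&&\text{if }\textstyle\sum_lF_l^2=1,\label{ims}\\
\av{F\Psi|H-E|F\Psi}&=\av{|\nabla F|^2}&&\text{if }H\Psi=E\Psi .\label{gs}
\end{align}
The multipliers are real Lipschitz functions. For $\Psi=\Psi_0$, $F$ may also be complex.

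\subsection{Spectral edge and elementary excitations}

Define
\begin{equation}
g_c=\frac{4\pi^2}{3},\qquad \tau=g-g_c,\qquad v=v_F\sqrt{1-\frac{2g}{3g_c}},\qquad \varepsilon=\frac{L}{b^2}.
\end{equation}
In ordinary units $g_c=2\pi^2\hbar^2\rho/3m$, which agrees with the mean-field estimate of Ref.~\cite{vlr}. For $0\le P\le k_F$ let
\begin{equation}\label{edge}
\Delta(P)=\min\{vP,\;2k_FP-P^2\},
\end{equation}
and extend $\Delta$ to an even $2k_F$-periodic function.

\medskip\noindent\textbf{Result 1.} \emph{Let $b\ge1$ and $g\le G$, with $G>g_c$ fixed. There are positive constants $c_\pm$ and $C$, depending only on $w$ and $G$, with the following properties.}

\emph{(a) If $L/b\to\infty$, $\varepsilon\to0$ and $\tau\le c_-\sqrt{b/L}$, then}
\begin{equation}\label{R1a}
\max_{0\le P\le k_F}\big|E_P-E_0-\Delta(P)\big|\to0 .
\end{equation}

\emph{(b) If $\tau\ge c_+\sqrt{b/L}$, then, with no upper restriction on $L$,}
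\begin{equation}\label{R1b}
0\le E_P-E_0\le\frac{C}{\tau^2b},\qquad 0\le P\le k_F .
\end{equation}

In the limit taken in (a), the bound in (b) is $O(\varepsilon)$. The height of the arcs therefore drops from $\Delta(k_F)=E_F$ to zero inside the window $c_-\le\tau\sqrt{L/b}\le c_+$. At $g=g_c$ the slope of the limiting edge is still $v=v_F/\sqrt3$, which corresponds to the Luttinger parameter $v_F/v=\sqrt3$.

The second result concerns the thermodynamic limit. Let $\Ef_n$ be the bottom of the spectrum of $n$ fermions on the infinite line, and let $B=-\Ef_2$.

\medskip\noindent\textbf{Result 2.} \emph{Fix a potential satisfying one of the following conditions.}

\emph{(i) $V$ is any bounded even function with $V\le0$ and $V=0$ for $|x|\ge b$, such that $B>0$ and $\max\{b,\sqrt{8/B}\}<1/8$.}

\emph{(ii) $V$ has the form (\ref{V}), with $gb\ge C$ and $g/g_c\ge1+C(gb)^{-1/2}$, where $C$ is a sufficiently large constant depending only on $w$.}

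\emph{Then for every sufficiently small $\gamma>0$ there is $c>0$ such that, for large $L$ and all $P$,}
\begin{equation}\label{R2}
0\le E_P-E_0-P^2/N\le e^{-cL}.
\end{equation}
\emph{Moreover, in the ground state exactly one gap exceeds $\gamma L$, with probability at least $1-e^{-cL}$.}

\medskip
Lengths are measured in units of $1/\rho$. Condition (i) thus holds at low density whenever two fermions bind. Condition (ii) holds for every $b>0$ once $g$ is large enough.

The rest of this section contains the proofs. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Mean-field energy as a two-sided bound}

Let $\rho_q=\sum_je^{iqx_j}$, and let $T_0=\frac{\pi^2}{3}(N-1/N)$ be the kinetic energy of the Fermi sea. Then
\begin{equation}\label{split}
H=E_*+K-W,\qquad K=T-T_0=\sum_k|k^2-k_F^2|\,\nu_k,\qquad W=\frac{g}{2L}\sum_{q\ne0}\hat w(bq)|\rho_q|^2 .
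\end{equation}
Here $E_*=T_0-\frac g2N+\frac g2Nw_b(0)$, and $\nu_k$ counts particles for $|k|>k_F$ and holes for $|k|<k_F$.

\emph{Upper bounds.} Take a profile $n(x)\ge0$ with $\int n=N$, and put $Y(x)=\int_0^xn$. The orbitals $\sqrt{n/N}\,e^{ikY(x)}$, with $k$ in the Fermi sea, are orthonormal \cite{macke}. The exchange energy of any Slater determinant is at most $\frac g2Nw_b(0)$, because $w\le w(0)$. So the determinant of these orbitals satisfies, on the ring or on the line,
\begin{equation}\label{trial}
\av H\le\frac{T_0}{N}\int n^3+\int(\partial_x\sqrt n)^2-\frac g2\iint w_b(x-y)n(x)n(y)+\frac g2Nw_b(0).
\end{equation}
For $n=1$ this gives $E_0\le E_*$. Moving one fermion from the level $k_F+\pi/L-P$ to the first empty level keeps the density uniform, and gives
\begin{equation}\label{hole}
E_P\le E_*+2k_FP-P^2+2\pi P/L .
\end{equation}

\emph{Lower bound.} The transform $\hat w$ decays faster than any power. It also satisfies $|\hat w(k)|<1$ for $k\ne0$ and $|\hat w(k)|\le1-ck^2$ near zero. We can therefore fix $\sigma\in(0,1]$ such that, with $s=\sigma b$,
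\begin{equation}
|\hat w(bq)|\le\hat\chi_q^2,\qquad \hat\chi_q=(1+s^2q^2)^{-1}.
\end{equation}
The function $\chi(x)$ with this transform is $e^{-|x|/s}/2s$, periodized on the ring. It obeys $|\chi'|\le\chi/s$ and $\chi\le2/s$. We introduce the smeared density
\begin{equation}
u(y)=\sum_j\chi(x_j-y),
\end{equation}
which is a function of the particle positions. The Appendix proves the operator inequality
\begin{equation}\label{LT}
T\ge\frac{\pi^2}{3}\int u^3\,dy-\frac{CN}{s^2},
\end{equation}
with an absolute constant $C$, on the ring and on the line.

On the ring put $M=\int(u-1)^2$ and $I=\int u(u-1)^2$. Then $\int u^3=N+I+2M$ and $|W|\le gM/2$. Hence
\begin{equation}\label{mf}
H-E_*\ge\frac{\pi^2}{3}I-\frac\tau2M-C\varepsilon .
\end{equation}
We also have $H\ge T-\frac g2\int u^2$. Applying (\ref{LT}) to half of $T$ shows that, for $b\ge1$ and $g\le G$,
\begin{equation}\label{crude}
\av T+\Big\langle\int u^2\Big\rangle\le CN\qquad\text{whenever }\av H\le CN .
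\end{equation}

\subsection{Arcs in the homogeneous phase: lower bound}

We work under the assumptions of Result 1(a). Let $\Psi$ be a lowest eigenstate of momentum $P$. We first show that it is close to the Fermi sea, and then bosonize only the modes near $\pm k_F$.

\emph{Step 1: the cost of a void.} For every configuration,
\begin{equation}\label{MI}
M\le C\sqrt{L/b}\;I .
\end{equation}
Indeed, let $A=\{y:u(y)<1/2\}$. If $A$ is empty, then $M\le2I$. Otherwise $u$ must rise from $1/2$ to $3/4$, since its mean is $1$. As $|u'|\le u/s$, this takes a length of at least $s\ln(3/2)$, so $I\ge cb$. In addition,
\[
|A|\le2\int_A(1-u)=2\int_{A^c}(u-1)\le2\sqrt{2LI}.
\]
Thus $M\le2I+|A|\le C\sqrt{L/b}\,I$.

For small enough $c_-$, Eqs.~(\ref{mf}) and (\ref{MI}) give
\begin{equation}\label{coerc}
H-E_*\ge I-C\varepsilon .
\end{equation}
In particular $E_0=E_*+O(\varepsilon)$. By (\ref{hole}), also $|E_P-E_*|\le C$.

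\emph{Step 2: a second moment.} We have $\partial_jI=\int(u-1)(3u-1)\chi'(x_j-y)\,dy$. The Cauchy--Schwarz inequality and the bound $u\le2N/s$ give
\[
|\nabla I|^2\le s^{-2}\int u(u-1)^2(3u-1)^2\le C\varepsilon^2I .
\]
Insert $F=\sqrt{1+I}$ in (\ref{gs}) and use (\ref{coerc}). The result is $\av{(1+I)(I-C)}\le C\varepsilon^2$, so $\av{I^2}\le C$. Since $K\Psi=(E_P-E_*+W)\Psi$, Eq.~(\ref{MI}) yields
\begin{equation}\label{K2}
\|K\Psi\|^2\le CL/b .
\end{equation}

\emph{Step 3: removing distant modes.} Fix a small $\delta>0$ and define the windows $\mathcal W_\pm=\{k:|k\mp k_F|<\delta\}$. For $0<|q|\le\delta/2$ write
\[
\rho_q=\sum_kc^\dagger_{k+q}c_k=\rho_q^++\rho_q^-+\rho_q',
\]
where $\rho_q^\pm$ collects the terms with both momenta in $\mathcal W_\pm$.

In each term of $\rho'_q$, both momenta lie on the same side of the Fermi surface and at least $\delta/2$ away from it. So $\rho_q'$ is a one-body operator of norm at most one acting on the particles and holes in these modes. It conserves their number, which is at most $2K/(k_F\delta)$. Hence $\|\rho_q'\Psi\|\le C\delta^{-1}\|K\Psi\|$.

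Since $L^{-1}\sum_q\hat\chi_q^2\le C/b$, Eq.~(\ref{K2}) gives $L^{-1}\sum_q\hat\chi_q^2\|\rho_q'\Psi\|^2\le C_\delta\varepsilon$. The modes with $|q|>\delta/2$ contribute at most $C_\delta L^2/b^6$ to $W$, because $|\rho_q|\le N$ and $|\hat w(k)|\le Ck^{-6}$. With $g'=(1+\delta)g$, we conclude that
\begin{equation}\label{Wd}
\av W\le\av{W_\delta}+o(1),\qquad W_\delta=\frac{g'}{2L}\sum_{0<|q|\le\delta/2}\hat\chi_q^2\,(\rho_q^++\rho_q^-)^\dagger(\rho_q^++\rho_q^-).
\end{equation}

\emph{Step 4: the windows.} Let $\kappa_\pm=\sum_{k\in\mathcal W_\pm}|k\mp k_F|\,\nu_k$. Embed the Fock space of $\mathcal W_+$ in that of an infinite chiral branch, by filling all levels below the window and leaving all levels above it empty. Denote the operators of the infinite branch by a tilde.

We use two exact bosonization identities \cite{ml,haldane}. For $q>0$, the operators $a_q^\dagger=(2\pi/Lq)^{1/2}\tilde\rho_q$ are canonical bosons. The linear kinetic energy is $\tilde\kappa=\sum_{q>0}q\,a_q^\dagger a_q+\pi\mathcal N^2/L$, where $\mathcal N$ is the excess charge.

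Projection onto the embedded space turns $\tilde\rho_q$ into $\rho_q^+$ and $\tilde\kappa$ into $\kappa_+$. It can only decrease the norm of $\tilde\rho_q\Psi$. The other window is treated in the same way. Therefore
\begin{equation}\label{branch}
\frac1L\sum_{0<|q|\le\delta/2}\hat\chi_q^2\,\rho_q^{\pm\dagger}\rho_q^\pm\le\frac{\kappa_\pm}{\pi}+\frac1{2\pi}\sum_{q>0}q\hat\chi_q^2\le\frac{\kappa_\pm}{\pi}+C\varepsilon .
\end{equation}

Put $v_0=v_F-\delta$, $v'=(v_0^2-g'v_0/\pi)^{1/2}$ and $t_\pm=(v_0\pm v')/2v_0$. Then $t_++t_-=1$ and $g'/(2\pi t_\pm)=v_0\mp v'$. The inequality $\|f_++f_-\|^2\le\|f_+\|^2/t_++\|f_-\|^2/t_-$, combined with (\ref{branch}), gives
\[
v_0(\kappa_++\kappa_-)-W_\delta\ge v'(\kappa_+-\kappa_-)-C\varepsilon .
\]
The same bound holds with the two windows exchanged. The left side commutes with $\kappa_+-\kappa_-$, since both $\rho_q^+$ and $\rho_q^-$ shift this operator by $q$. We may thus replace $\kappa_+-\kappa_-$ by its absolute value.

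The windows contribute at least $v_0(\kappa_++\kappa_-)$ to $K$. Writing $K_{\rm out}$ for the remaining part of $K$, we obtain
\begin{equation}\label{diag}
E_P-E_*\ge\big\langle v'|\kappa_+-\kappa_-|+K_{\rm out}\big\rangle-o(1).
\end{equation}

\emph{Step 5: the momentum constraint.} The operator in (\ref{diag}) is diagonal in the occupation numbers. For a configuration of $N$ fermions with momentum $P$,
\[
P\equiv\kappa_+-\kappa_-+\sum_{k\notin\mathcal W_\pm}\pm(k-k_F)\nu_k\pmod{2k_F},
\]
with the upper sign for particles and the lower sign for holes.

The function $\Delta$ is a concave nondecreasing function of the distance to $2k_F\mathbb Z$, and $\Delta(0)=0$. It is therefore subadditive. It also satisfies $\Delta(p)\le v|p|$ and $\Delta(k-k_F)\le|k^2-k_F^2|$. Hence $\Delta(P)\le v|\kappa_+-\kappa_-|+K_{\rm out}$.

Since $v'\le v$, Eq.~(\ref{diag}) gives $E_P-E_*\ge(v'/v)\Delta(P)-o(1)$, uniformly in $P$. Letting $\delta\to0$ proves the lower bound in (\ref{R1a}).

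\subsection{Arcs in the homogeneous phase: upper bound}

By (\ref{hole}), it remains to show that $E_P-E_0\le vP+o(1)$. Passing to a subsequence, we may assume that $P$ has a limit. If the limit is zero, (\ref{hole}) suffices, so assume it is positive.

Set $q=2\pi/L$ and $\alpha^2=4P/(vL)$. Let $\Phi$ be the determinant in (\ref{trial}) with $n=1+\alpha\cos qx$. Since $\hat w(bq)\to1$,
\begin{equation}\label{wave}
\av{H}_\Phi\le E_*+\alpha^2L\Big(\frac{\pi^2}{2}-\frac g4\Big)+o(1)=E_0+\frac{vP}{2}+o(1).
\end{equation}

In the variable $Y$ this state is the free Fermi sea. The variance of $\sum_jf(x_j)$ is thus at most $\sum_l|l||f_l|^2$, where $f_l$ are the Fourier coefficients of $f$ in that variable. So $\rho_q$ and $\rho_{2q}$ have bounded variances. Their means are $\alpha L/2\to\infty$ and $0$.

Multiply $\Phi$ by a smooth cutoff in $|\rho_q|$ that vanishes below $(1-2\delta)\alpha L/2$ and equals one above $(1-\delta)\alpha L/2$. The norm of the resulting state $\Phi_1$ tends to one. The gradient term in (\ref{ims}) is $O(L^{-2})$, and the discarded part has energy at least $E_0$. Hence $\Phi_1$ still satisfies (\ref{wave}).

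Let $\bar\Phi$ be the square root of the average of $|\Phi_1|^2$ over translations. This operation preserves the potential energy. It does not increase the kinetic energy, by the convexity inequality for gradients \cite{ll}. Restoring the fermionic signs turns $\bar\Phi$ into a real state of zero momentum.

Write $\varphi=\arg\rho_q$. The state $e^{i(P/q)\varphi}\bar\Phi$ has momentum exactly $P$. Its additional energy is the mean of
\[
\frac{P^2}{q^2}|\nabla\varphi|^2=\frac{P^2}{|\rho_q|^2}\sum_j\cos^2(qx_j-\varphi)\le\frac{P^2(N+|\rho_{2q}|)}{2|\rho_q|^2}.
\]
This mean is at most $\frac12vP(1-2\delta)^{-2}+o(1)$. Adding (\ref{wave}) and letting $\delta\to0$ completes the proof of Result 1(a).

\subsection{Collapse of the arcs}

Now let $\tau\ge c_+\sqrt{b/L}$. We first find a Fourier mode with large density fluctuations.

Use (\ref{trial}) with a profile that vanishes on an interval of length $\ell$, where $b\le\ell\le L/8$. Let $\sqrt n$ rise linearly over a length $b$ on each side and be constant elsewhere. Then
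\[
E_0-E_*\le\frac{\pi^2}{3}\int n(n-1)^2-\frac\tau2\int(n-1)^2+Cb\le C\frac{\ell^2}{L}-\frac{\tau\ell}{2}+Cb .
\]
Choose $\ell=c\tau L$ with $c$ small, and then take $c_+$ large. This gives $E_0\le E_*-c\tau^2L$. Since $K\ge0$, the ground state has $\av W\ge c\tau^2L$.

We have $|\hat w(bq)|\le C\hat\chi_q^2/(bq)^2$, and $\av M\le CL$ by (\ref{crude}). So for large $C_1$, the modes with $|q|>C_1/(\tau b)$ supply at most half of this lower bound. Because $L^{-1}\sum_q|\hat w(bq)|\le C/b$, there is a wave number with
\begin{equation}
0<q\le\frac{C_1}{\tau b},\qquad S\equiv\frac{\av{|\rho_q|^2}}{N}\ge c\tau^2b .
\end{equation}

For an integer $l\ge1$ take $F=|\rho_q|e^{il\arg\rho_q}$. Then $F\Psi_0$ has momentum $lq$, and $|\nabla F|^2\le l^2|\nabla\rho_q|^2=l^2q^2N$. Equation (\ref{gs}) gives
\begin{equation}\label{feyn}
E_{lq}-E_0\le(lq)^2/S .
\end{equation}
For $l=1$ this is Feynman's bound \cite{feynman}.

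The momenta between multiples of $q$ are reached by sum rules. Let $\Psi$ be a lowest eigenstate of momentum $P'\in[0,k_F]$, and put $\epsilon=E_{P'}-E_0$. For $0<p\le k_F$, let $m_j$ be the $j$th moment of the sum of the spectral measures of $H-E_{P'}$ in the vectors $\rho_p\Psi$ and $\rho_{-p}\Psi$. With $J=[H,\rho_p]$, the first and third moments are \cite{puff}
\begin{align*}
m_1&=\av{[\rho_{-p},J]}=2Np^2,\\
m_3&=\av{[J^\dagger,[H,J]]}=2Np^6+24p^4\av T+8p^2\Big\langle\sum_{i<j}V''(x_{ij})(1-\cos px_{ij})\Big\rangle ,
\end{align*}
where $x_{ij}=x_i-x_j$. Since $x^2|V''(x)|\le C(\chi*\chi)(x)$, Eqs.~(\ref{hole}) and (\ref{crude}) give $m_3\le CNp^4$.

Both measures have mass $m_0/2$ and are supported in $\omega\ge-\epsilon$. For $\omega_0\ge\epsilon$ we have $\omega\le\omega_0+\omega^3/\omega_0^2$ on this half-line. Taking $\omega_0=\epsilon+Cp$ with $C$ large, we get $m_1\le2\omega_0m_0$. On the other hand, $m_1\ge\frac12m_0(E_{P'+p}-E_{P'}-\epsilon)$. Therefore
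\begin{equation}\label{lip}
E_{P'+p}-E_0\le6(E_{P'}-E_0)+Cp .
\end{equation}

Any $P\in[0,k_F]$ can be written as $lq+p$ with $0\le p<q$. Equations (\ref{feyn}) and (\ref{lip}) then prove Result 1(b).

\subsection{A single droplet in the thermodynamic limit}

We now fix the potential and prove Result 2.

\emph{Step 1: joining and cutting clusters.} Two clusters gain at least the energy $B$ when they merge:
\begin{equation}\label{glue}
\Ef_{n+n'}\le\Ef_n+\Ef_{n'}-B .
\end{equation}
A related merging argument appears in Ref.~\cite{law}. To prove (\ref{glue}), take the product
\[
\phi(r_1,\dots,r_{n-1})\,f(r_n)\,\phi'(r_{n+1},\dots,r_{n+n'-1})
\]
of real trial functions for $n$, $2$ and $n'$ fermions. The kinetic form is $\sum_j|(\partial_{r_{j-1}}-\partial_{r_j})\Psi|^2$. The cross terms between different factors contain $\int ff'=0$, so the three kinetic energies add. The remaining interactions are attractive and may be dropped.

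The Hunziker--van Winter--Zhislin theorem \cite{rs} states that the essential spectrum of the internal Hamiltonian begins at $\min_{0<n<N}(\Ef_n+\Ef_{N-n})$. By (\ref{glue}), the $N$ fermions therefore have a bound ground state $\phi_N$ on the line.

Let $\theta(r)$ be a Lipschitz function that vanishes for $r\le b$. Apply (\ref{ims}) with
\[
F_{\mathcal S}=\prod_{j\in\mathcal S}\sin\theta(r_j)\prod_{j\notin\mathcal S}\cos\theta(r_j),
\]
where $\mathcal S$ runs over all sets of gaps. No interaction crosses a gap in $\mathcal S$. The state $F_{\mathcal S}\Psi$ thus consists of $|\mathcal S|+1$ independent clusters on the line, and of $|\mathcal S|$ clusters on the ring. For empty $\mathcal S$ on the ring we use $H\ge E_0$. With (\ref{glue}), this gives the following bounds for functions of the gaps:
\begin{gather}
H\ge\Ef_N+\Theta\quad\text{(line)},\qquad H\ge\min\{E_0,\Ef_N-B\}+\Theta\quad\text{(ring)},\label{cut}\\
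\Theta=\sum_j\big[B\sin^2\theta(r_j)-2\theta'(r_j)^2\big].\nonumber
\end{gather}

\emph{Step 2: the length in short gaps.} For $R\ge b$ let $\Lambda$ be the total length of the gaps shorter than $4R$, and put $\beta=4/(BR^2)$. We claim that $R$ can be chosen so that, for large $N$,
\begin{equation}\label{len}
\av\Lambda\le\xi N\quad\text{whenever}\quad\av H\le\Ef_N+2B,\qquad\text{with a constant }\xi<1-\beta .
\end{equation}
In case (i) take $R=\max\{b,\sqrt{8/B}\}$ and $\xi=4R$. Then $\beta\le1/2$ and $\xi<1/2$.

In case (ii) take $R=b$, and put $\rho_d=g/g_c$, $\lambda=\rho_db$ and $e_*=\frac g2w_b(0)-\frac{\pi^2}{3}\rho_d^2$. The constants $C$ and $c$ in this step depend only on $w$. Equation (\ref{LT}) gives, on the ring and on the line,
\[
H\ge Ne_*+\frac{\pi^2}{3}\int u(u-\rho_d)^2-CN/b^2 .
\]
Equation (\ref{trial}), with a plateau of height $\rho_d$, gives $\Ef_N\le Ne_*+O(1)$.

On the union $\Omega$ of the short gaps we have $u\ge c/b$. So $Z=\int_\Omega(u-\rho_d)^2$ obeys $\av Z\le CN/b$. Moreover,
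\[
\rho_d\Lambda\le N+\sqrt{\Lambda Z}\le N+\tfrac12\lambda^{-1/2}\rho_d\Lambda+\tfrac12\lambda^{1/2}Z/\rho_d .
\]
We can thus take $\xi=(1+C\lambda^{-1/2})/\rho_d$. A two-body trial function of width $b$ gives $Bb^2\ge c\lambda$ for large $\lambda$, so $\beta\le C/\lambda$. Condition (ii) now implies (\ref{len}).

\emph{Step 3: the free droplet fits in the ring.} For $\ell>R$ choose
\[
\sin\theta(r)=\big(\sqrt{\min\{r,\ell\}}-\sqrt R\big)_+\big/\sqrt{2\ell}.
\]
Then $2\theta'^2\le1/(2\ell r)$. Let $D=\sum_jr_j$. If all gaps are at most $\ell$, then
\begin{equation}\label{Theta}
2\ell\,\Theta\ge\sum_{r_j>R}\Big[B(\sqrt{r_j}-\sqrt R)^2-\frac1{r_j}\Big]\ge\frac B4\big[(1-\beta)D-\Lambda\big].
\end{equation}

In the state $\phi_N$ we have $\av\Theta\le0$ by (\ref{cut}). Letting $\ell\to\infty$ and using monotone convergence, we find that $\av D$ is finite and $(1-\beta)\av D\le\av\Lambda$. By (\ref{len}), $\av D\le(1-3\zeta)L$ for some fixed $\zeta>0$. So $D\le(1-2\zeta)L$ with probability at least $\zeta$.

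Cut $\phi_N$ off linearly between $D=(1-2\zeta)L$ and $D=(1-\zeta)L$. The resulting state fits in the ring, and (\ref{gs}) gives $E_0\le\Ef_N+O(L^{-2})$. On the ring, (\ref{cut}) becomes
\begin{equation}\label{ring}
H-E_0\ge\Theta-B-o(1).
\end{equation}

\emph{Step 4: exactly one void.} Let $r_{(1)}\ge r_{(2)}$ be the two largest gaps. Put $\ell=2\gamma L$ with $\gamma<(1-\beta-\xi)/32$.

A state supported in $r_{(1)}\le\ell$ has energy above $E_0+B$. Otherwise (\ref{len}), (\ref{Theta}) and (\ref{ring}) would give
\[
B\ge\frac{B(1-\beta-\xi)}{16\gamma}-B-o(1),
\]
which is false for large $L$.

A state supported in $r_{(2)}\ge\ell/4$ has energy at least $E_0+B-o(1)$. To see this, let $\theta$ rise linearly from $0$ at $r=\ell/8$ to $\pi/2$ at $r=\ell/4$. At most $4/\gamma$ gaps lie in this range, so $\Theta\ge2B-O(L^{-2})$.

We now use an exponential weight, following Agmon \cite{agmon}. Let $d$ be either $(\ell-r_{(1)})_+$ or $(r_{(2)}-\ell/4)_+$, so that $|\nabla d|^2\le2$. For $F=e^{\sqrt B\,d/4}-1$, Eq.~(\ref{gs}) in the ground state gives
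\[
\tfrac12B\av{F^2}\le\av{|\nabla F|^2}\le\tfrac18B\av{(F+1)^2}.
\]
Hence $\av{F^2}\le1$. It follows that $r_{(1)}>3\ell/4$ and $r_{(2)}<\ell/2$, except with exponentially small probability. This is the statement about the void.

\emph{Step 5: the edge.} Let $h(r)$ rise linearly from $0$ at $r=\ell/2$ to $1$ at $r=3\ell/4$, and put
\[
F=\sum_je^{iPj}h(r_j).
\]
Cyclic relabeling multiplies $F$ by $e^{-iP}$ and $e^{iP\bar x}$ by $e^{iP}$. So $e^{iP\bar x}F\Psi_0$ is an admissible state of momentum $P$. Its energy is
\[
E_0+P^2/N+\av{|\nabla F|^2}/\av{|F|^2}.
\]
The gradient of $F$ is bounded. Outside the exceptional event of Step 4 we have $|F|=1$ and $\nabla F=0$. Together with (\ref{boost}), this proves (\ref{R2}).

\section{Discussion}

The discontinuity has a simple origin. The velocity $v$ would vanish at $g=3g_c/2$, where the uniform state becomes locally unstable. The droplet appears earlier, at $g=g_c$, where the mean-field pressure reaches zero.

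On a finite ring, a void of length $\ell$ gains an energy of order $\tau\ell$. It costs $\ell^2/L$ in compression and $b$ in surface energy. The balance gives $\tau\sim\sqrt{b/L}$, the one-dimensional analogue of the finite-size law for classical droplet condensation \cite{bck}. In the regime of Result 1, the critical coupling should therefore be extrapolated in $N^{-1/2}$ rather than $N^{-1}$.

Next we comment on the scope of the results. Result 1(a) requires $L\ll\rho b^2$, which makes the total correlation energy small compared with $E_F$. We have not proved that the arcs survive as $L\to\infty$ at fixed $b$. For such rings and $g<g_c$, Eq.~(\ref{mf}) still shows that the ground state is nearly uniform, with $\av M/L\le C/(|\tau|b^2)$. Results 1(b) and 2 have no upper restriction on $L$.

The calculations of Ref.~\cite{vlr} used $\rho b=1.5$, which lies outside our asymptotic regime. We do not determine the behavior of the sound velocity at that range. Our results show that its vanishing is not a general feature of the transition. The second-order transition predicted in Ref.~\cite{law} concerns unbinding in free space, which is a different limit.

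Finally, all statements carry over to hard-core bosons with the same attraction, through the mapping of Ref.~\cite{girardeau}.

\section{Conclusions}

We have obtained the spectral edge of one-dimensional spinless fermions with a long-range attraction, on rings with $b\ll L\ll\rho b^2$. In the homogeneous phase it consists of a phonon line and the free hole dispersion, Eq.~(\ref{edge}). At droplet formation the arcs collapse from their full height, while the sound velocity on the homogeneous side stays at $v_F/\sqrt3$. In the thermodynamic limit we have proved that a strong enough attraction of any range produces a single droplet, whose edge is parabolic with exponential accuracy.

\subsection*{Appendix: Kinetic energy and the smeared density}

We prove (\ref{LT}). Inequalities of this type are known for the mean one-body density \cite{lieb81,nam}. Here $u$ is a fluctuating quantity, so we add a localization in its value to the usual coherent-state argument.

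Let $\eta=\sqrt\chi$. For fixed $y$ define
\[
t_y(\Psi)=\sum_j\big\|\partial_j[\eta(x_j-y)\Psi]\big\|^2 .
\]
Since $\int\eta^2=1$ and $|\eta'|\le\eta/2s$, we have $\int t_y\,dy\le\av T+N/4s^2$.

For real $\mu$, the one-body operator $\eta(-\partial^2-\mu)\eta$ is bounded below by $-\eta(\mu+\partial^2)_+\eta$. The Pauli principle bounds the sum of the latter over particles by its trace. Thus
\[
t_y\ge\mu\,u(y)-L^{-1}\sum_k(\mu-k^2)_+ .
\]
The $n$ lowest values of $k^2$ sum to at least $\pi^2(n^3-n)/3L^2$. Choosing $\mu=\pi^2z^2-\pi^2/3L^2$ with $z\ge0$, we get $L^{-1}\sum_k(\mu-k^2)_+\le2\pi^2z^3/3$. Hence, with $u=u(y)$,
\begin{equation}\label{tangent}
t_y\ge\frac{\pi^2}{3}\Big[u^3-(u-z)^2(u+2z)-\frac{u}{L^2}\Big].
\end{equation}
On the line the sum over $k$ becomes an integral, and the last term is absent.

For $l=0,1,\dots$ let $F_l(u)=\cos[\frac\pi2(su-l)]$ when $|su-l|\le1$, and zero otherwise. Then $\sum_lF_l^2=1$ and $\sum_lF_l'^2=\pi^2s^2/4$. The states $F_l(u)\Psi$ are antisymmetric. As in (\ref{ims}),
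\[
\sum_lt_y(F_l\Psi)=t_y(\Psi)+\frac{\pi^2s^2}{4}\Big\langle\sum_j\chi(x_j-y)\chi'(x_j-y)^2\Big\rangle\le t_y(\Psi)+\frac{\pi^2}{s^2}\av u .
\]

Apply (\ref{tangent}) to $F_l\Psi$ with $z=(l-1)_+/s$. On the support of $F_l$ we have $0\le u-z\le2/s$, so $(u-z)^2(u+2z)\le12u/s^2$. Summing over $l$ gives
\[
t_y(\Psi)\ge\Big\langle\frac{\pi^2}{3}u^3-\frac{Cu}{s^2}\Big\rangle .
\]
Integration over $y$, with $\int u=N$, proves (\ref{LT}).

\end{document}
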